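# A short proof of Kohl's count of dihedral Hopf–Galois structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kohl counted the Hopf–Galois structures of dihedral type on a dihedral Galois extension of degree $2n$. We give a short, self-contained proof of his formula for all $n\ge 3$. An explicit bijection reduces the problem to counting affine actions of the subgroups of index 2 on $\mathbb Z/n\mathbb Z$, which is an elementary calculation.

## 1. Introduction

Let $D_n$ be the dihedral group of order $2n$, where $n\ge3$. Write $\mathbb Z_n=\mathbb Z/n\mathbb Z$, let $U_n$ be its group of units, and put
$$\varphi(n)=|U_n|,\qquad \Upsilon_n=\{u\in U_n: u^2=1\}.$$

For a group $G$ of order $2n$, let $\lambda:G\to\operatorname{Perm}(G)$ be the left regular representation. Let $R(G,[D_n])$ be the set of regular subgroups of $\operatorname{Perm}(G)$ that are isomorphic to $D_n$ and normalized by $\lambda(G)$. By Greither and Pareigis [4], this set is in bijection with the Hopf–Galois structures of type $D_n$ on a Galois extension with group $G$.

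**Theorem (Kohl [6]).** *For every $n\ge 3$,*
$$
|R(D_n,[D_n])|=
\begin{cases}
(\frac n2+2)\,|\Upsilon_n| & \text{if } 8\mid n,\\[2pt]
(\frac n2+1)\,|\Upsilon_n| & \text{if } 4\mid n \text{ and } 8\nmid n,\\[2pt]
(n+1)\,|\Upsilon_n| & \text{if } 2\mid n \text{ and } 4\nmid n,\\[2pt]
|\Upsilon_n| & \text{if } n \text{ is odd.}
\end{cases}
$$

### Previous proofs

I know of two proofs for general $n$.

* Kohl [6] locates the possible subgroups using block systems and wreath products. He then writes a generator of the rotation subgroup as two cycles with unknown entries, and solves a separate system of recurrences for each kind of block system.
* Koch and Truman [5] (2026) deduce the theorem from a classification of the skew braces whose additive and multiplicative groups are both dihedral. They start from classification results of Rump [8] and of Byott and Ferri [2]. They then determine the possible $\gamma$-functions, construct and verify the corresponding skew braces, and find the isomorphisms between them.

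### What is new

The contribution is the proof. Its main point is the bijection of Lemma 2, which holds for every group of order $2n$. It settles existence and distinctness for all the families at once, and leaves only a calculation with one or two maps $z\mapsto vz+a$. The proof uses no wreath products, skew braces, automorphisms of $D_n$ or earlier classifications. It occupies Sections 2 and 3 and depends on none of the references. Section 4 shows that the same calculation also gives Koch and Truman's count of skew braces.

Some ideas are borrowed. The fact that the rotation subgroup determines the whole regular subgroup is due to Kohl, and is reproved in Lemma 1. The division into cases by a subgroup of index 2 occurs in both [5] and [6]. Passing to affine actions is in the spirit of the holomorph translation of Childs [3] and Byott [1], applied here to the cyclic group instead of the dihedral one.

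## 2. Reduction to affine actions

In this section $G$ is any group of order $2n$. Call $k\in\operatorname{Perm}(G)$ *admissible* if $k$ is a product of two disjoint $n$-cycles and $\lambda(G)$ normalizes $\langle k\rangle$.

**Lemma 1.** *There are exactly $\varphi(n)\,|R(G,[D_n])|$ admissible permutations.*

*Proof.* A regular subgroup $N\cong D_n$ has a unique cyclic subgroup of order $n$. Each of its $\varphi(n)$ generators is a product of two disjoint $n$-cycles.

Conversely, every such product $k$ lies in some regular $N\cong D_n$, because all such products are conjugate in $\operatorname{Perm}(G)$. The $n$ elements of $N\setminus\langle k\rangle$ are involutions that invert $k$ and swap its two cycles. Any involution $\tau$ with these properties is determined by $\tau(1)$, since it exchanges $k^z(1)$ with $k^{-z}(\tau(1))$. So there are at most $n$ such involutions, and $N\setminus\langle k\rangle$ consists of all of them.

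Thus $N$ and $\langle k\rangle$ determine each other, and so have the same normalizer. ∎

A *triple* $(H,\chi,*)$ consists of

* a subgroup $H$ of index 2 in $G$;
* a homomorphism $\chi:G\to U_n$;
* a transitive action $*$ of $H$ on the set $\mathbb Z_n$ in which each $h$ acts as an affine map of slope $\chi(h)$, that is, $h*z=\chi(h)z+(h*0)$.

Since $|H|=n$, the action is regular.

**Lemma 2.** *Admissible permutations are in bijection with triples.*

*Proof.* Let $k$ be admissible. Define the homomorphism $\chi$ by $\lambda(g)k\lambda(g)^{-1}=k^{\chi(g)}$, and put $c(z)=k^z(1)$ for $z\in\mathbb Z_n$. Evaluating $k^z\lambda(g)=\lambda(g)k^{\chi(g)^{-1}z}$ at $1$ gives
$$
k^z(g)=g\,c\big(\chi(g)^{-1}z\big). \tag{1}
$$
Let $H=c(\mathbb Z_n)$ be the cycle through $1$. By (1), the cycle through $g$ is $gH$. Hence $hH=H$ for all $h\in H$, so $H$ is a subgroup of order $n$.

Transport left multiplication on $H$ to $\mathbb Z_n$ by setting
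$$
h\,c(z)=c(h*z). \tag{2}
$$
If $h=c(a)$, then (1) gives $h\,c(z)=k^{\chi(h)z}(h)=c(\chi(h)z+a)$. So $(H,\chi,*)$ is a triple. It determines $c$, because $c(z)$ is the unique element of $H$ sending $0$ to $z$. By (1), it therefore determines $k$.

Conversely, take any triple, and let $c(z)$ be the unique element of $H$ sending $0$ to $z$. Then $c(0)=1$ and (2) holds. Define
$$
k(g)=g\,c\big(\chi(g)^{-1}\big).
$$
For $g\in G$ and $h=c(w)$, equation (2) gives
$$
k\big(g\,c(w)\big)=g\,h\,c\big(\chi(h)^{-1}\chi(g)^{-1}\big)=g\,c\big(w+\chi(g)^{-1}\big).
$$
As $\chi(g)^{-1}$ is a unit, $k$ is an $n$-cycle on each of the two cosets $gH$. Iterating from $w=0$ gives (1). By (1), for all $g,y\in G$,
$$
k^{\chi(g)}(gy)=gy\,c\big(\chi(y)^{-1}\big)=g\,k(y).
$$
Thus $\lambda(g)k\lambda(g)^{-1}=k^{\chi(g)}$, and $k$ is admissible. Since also $k^z(1)=c(z)$, its triple is the given one. ∎

## 3. Proof of the theorem

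We count the triples for
$$G=D_n=\langle x,t\mid x^n=t^2=(xt)^2=1\rangle .$$
By this presentation, a homomorphism $\chi:G\to U_n$ amounts to a choice of $\chi(x),\chi(t)\in\Upsilon_n$ with $\chi(x)^n=1$.

A subgroup of index 2 contains $x^2$. So it is $\langle x\rangle$ or, when $n$ is even, one of the two subgroups $\langle x^2,r\rangle$ with $r\in\{t,xt\}$.

### Case 1: $H=\langle x\rangle$

A triple amounts to an arbitrary $\chi(t)\in\Upsilon_n$ together with the action of $x$, which is an $n$-cycle
$$f(z)=vz+a,\qquad v=\chi(x)\in\Upsilon_n .$$
The condition $v^n=1$ is then automatic, because $f^n=\mathrm{id}$.

Suppose $f$ is such a cycle. The orbit of $0$ lies in $a\mathbb Z_n$, so $a$ is a unit. The map $f^2$ is translation by $(v+1)a$ and has order $n/\gcd(n,2)$. Hence
$$
(v+1)\mathbb Z_n=2\mathbb Z_n. \tag{3}
$$
Multiplying by $v-1$ gives $2(v-1)=0$. So either $v=1$, or $n$ is even and $v=1+n/2$. In the second case the unit $v$ must be odd, so $n=4q$ and $v=1+2q$. Then (3) is equivalent to $\gcd(1+q,2q)=1$, that is, to $8\mid n$.

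Conversely, let $a$ be any unit. If $v=1$, then $f$ is an $n$-cycle. If $8\mid n$ and $v=1+n/2$, then $v^2=1$ and (3) holds. The two orbits of $f^2$ are then the even and the odd residues. Since $f$ swaps them, it is again an $n$-cycle.

So Case 1 gives $2\varphi(n)|\Upsilon_n|$ triples if $8\mid n$, and $\varphi(n)|\Upsilon_n|$ otherwise.

### Case 2: $n$ is even and $H=\langle x^2,r\rangle$

Here $\chi$ amounts to an arbitrary choice of $\chi(x),\chi(r)\in\Upsilon_n$. Since $\chi(x^2)=1$, the action has the form
$$x^2*z=z+b,\qquad r*z=ez+a,\qquad e=\chi(r).$$
The action is regular and $x^2$ has order $n/2$, so $b$ generates $2\mathbb Z_n$. Transitivity then forces $a$ to be odd. The relations $r^2=1$ and $rx^2r^{-1}=x^{-2}$ give
$$(e+1)a=(e+1)b=0 .$$
As $a$ and $b$ generate $\mathbb Z_n$, it follows that $e=-1$.

Conversely, take any odd $a$ and any generator $b$ of $2\mathbb Z_n$. The maps $z\mapsto z+b$ and $z\mapsto a-z$ satisfy the defining relations
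$$(x^2)^{n/2}=r^2=1,\qquad rx^2r^{-1}=x^{-2}$$
of $H$. They act transitively, since the first cycles each parity class and the second swaps the two classes.

There are $2$ choices for $H$, $n/2$ for $a$, $\varphi(n/2)$ for $b$, and $|\Upsilon_n|$ for $\chi(x)$. So Case 2 gives $n\,\varphi(n/2)\,|\Upsilon_n|$ triples.

### The total

By Lemmas 1 and 2, $|R(D_n,[D_n])|$ is the number of triples divided by $\varphi(n)$. We have $\varphi(n)=\varphi(n/2)$ if $n\equiv2\pmod 4$, and $\varphi(n)=2\varphi(n/2)$ if $4\mid n$. The two cases therefore contribute the following multiples of $|\Upsilon_n|$.

| | $n$ odd | $n\equiv 2 \pmod 4$ | $n\equiv 4\pmod 8$ | $8\mid n$ |
|---|---|---|---|---|
| Case 1 | $1$ | $1$ | $1$ | $2$ |
| Case 2 | $0$ | $n$ | $n/2$ | $n/2$ |

Adding the two rows proves the theorem. ∎

The proof also lists the subgroups. Formula (1) turns each triple into a permutation $k$, and the proof of Lemma 1 turns $k$ into $N$. The possible subgroups $H$ are Kohl's blocks $X_0,X_1,X_2$, so the two cases also recover his counts for the individual block systems.

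## 4. A by-product: the number of skew braces

This section is not needed for the theorem. It uses one standard fact [7, Proposition 2.1]: the isomorphism classes of skew braces with multiplicative group $G$ and additive group $D_n$ correspond bijectively to the orbits of $\operatorname{Aut}(G)$ acting by conjugation on $R(G,[D_n])$.

**Corollary (Koch–Truman [5, Theorem 1.1]).** *For $n\ge3$, the number of isomorphism classes of skew braces with both groups isomorphic to $D_n$ is $|\Upsilon_n|$ if $n$ is odd, $\frac52|\Upsilon_n|$ if $8\mid n$, and $2|\Upsilon_n|$ otherwise.*

*Proof.* We must count triples up to two operations.

* Changing the generator of $\langle k\rangle$ fixes $H$ and $\chi$, and multiplies all the constant terms $h*0$ by an arbitrary common unit.
* Replacing $k$ by $\alpha^{-1}k\alpha$, for $\alpha\in\operatorname{Aut}(D_n)$, pulls the triple back along $\alpha$.

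The automorphisms of $D_n$ are $x\mapsto x^j$, $t\mapsto x^it$, with $j\in U_n$ and $i\in\mathbb Z_n$. Both operations preserve the two cases. They also preserve $\chi(x)$, because $j$ is odd when $n$ is even, and $\chi(x)=1$ when $n$ is odd.

In Case 1, the first operation lets us take $a=1$, and the second multiplies $\chi(t)$ by $v^i$. So there are $|\Upsilon_n|$ classes with $v=1$. If $8\mid n$, there are $|\Upsilon_n|/2$ more with $v=1+n/2$.

In Case 2, the automorphism $x\mapsto x$, $t\mapsto xt$ swaps the two subgroups $H$. The automorphism $x\mapsto x^j$, $r\mapsto x^{2i}r$ preserves $H$ and changes $(a,b)$ to $(a+ib,jb)$. This reaches every allowed pair, since $U_n\to U_{n/2}$ is onto. So there is one class for each $\chi(x)\in\Upsilon_n$. Adding the two cases gives the result. ∎
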